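\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tm}{{\otimes m}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Pluricanonical Systems of Abelian Covers via Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14E20. Secondary: 14E05, 14J30, 14L30.}
\keywords{Abelian covers, eigensheaves, pluricanonical maps, varieties isogenous to a product}

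\begin{abstract}
We give a short proof of the theorem of Alessandro, Frapporti and Glei\ss ner which decomposes the pluricanonical systems of an abelian cover. The two integers in their formula are the quotient and the remainder of one division, and the theorem follows by computing the divisor of one form. The proof applies directly to normal covers and makes no use of cyclic covers or of the relations among the building data.

\noindent
As a complement, we reprove their result that the $4$-canonical map of a threefold isogenous to a product is birational for $p_g\geq 5$, without the theorems of Chen--Hu and Horikawa.
\end{abstract}

\maketitle

\section*{Introduction}

Abelian covers are among the few varieties of general type whose pluricanonical maps can be written down. The model is a double cover $\pi\colon X\to Y$ of manifolds, with equation $t^2=b$ for a section $b$ of $L^{\otimes 2}$. Here every $m$-canonical form is uniquely a sum $\pi^*s+t\,\pi^*s'$, where $s$ and $s'$ are sections of $K_Y^\tm\otimes L^\tm$ and $K_Y^\tm\otimes L^{\otimes(m-1)}$.

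For an arbitrary finite abelian group $G$, the place of $L$ and $b$ is taken by Pardini's building data \cite{Par91}. These are the eigensheaves $L_\chi^{-1}:=(\pi_*\OO_X)^\chi$ and the parts $D_{(H,\psi)}$ of the branch divisor over which the stabilizer is $H$ and acts in the normal direction by the character $\psi$. The eigensheaves of $\pi_*(K_X^\tm)$ were expressed in these terms by Pardini for $m=1$ (see Liedtke \cite{Lie03} for the canonical system) and by Bauer and Pignatelli \cite{BP21} for $m=2$. Alessandro, Frapporti and Glei\ss ner \cite[Theorem 3.7]{AFG25} obtained the following result for all $m$; they report that Pignatelli presented a similar statement in a talk in 2022. Our main purpose is to simplify its proof.

\begin{letterthm}[Theorem \ref{decomposition}]\label{thmA}
Let $\pi\colon X\to Y$ be a finite abelian cover with group $G$, with $X$ normal and $Y$ smooth. Fix $m\geq0$ and $\chi\in\Irr(G)$. For each pair $i=(H,\psi)$, consisting of a cyclic subgroup $H\leq G$ and a generator $\psi$ of $\Irr(H)$, exactly one integer $0\leq k_i<|H|$ satisfies $\chi_{|H}=\psi^{k_i}$. Put
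\[
\mu_i:=m-\left\lceil\frac{m-k_i}{|H|}\right\rceil,\qquad
r_i:=k_i-m+\left\lceil\frac{m-k_i}{|H|}\right\rceil|H|.
\]
Then $\pi_*(K_X^\tm)^\chi$ is a line bundle, isomorphic to
\[
M_\chi:=\OO_Y\Big(\sum_i\mu_iD_i\Big)\otimes K_Y^\tm\otimes L_\chi^{-1}.
\]
If $t_i$ is an equation of the reduced ramification divisor over $D_i$, then
\[
H^0(X,K_X^\tm)=\bigoplus_{\chi\in\Irr(G)}\ \prod_i t_i^{r_i(\chi)}\ \pi^*H^0(Y,M_\chi).
\]
\end{letterthm}

The proof in \cite{AFG25} first treats simple cyclic covers by computing transition functions, and then shifts the range of the characters. A general cover is factored through $X/H$ near each $D_{(H,\psi)}$, and the cyclic result is pushed down by the projection formula and a formula of Pardini. Finally, the isomorphisms found in codimension one are extended to $Y$, and the normal case is reduced to the smooth one.

We replace these steps by one observation: $\mu_i$ and $r_i$ are the quotient and the remainder of $k_i+m(|H|-1)$ on division by $|H|$. This number is the vanishing order of a local $\chi$-eigenfunction $f$ of least order times the pull-back of a generator of $K_Y^\tm$. The quotient can be cancelled by poles on $Y$, while the remainder cannot. The isomorphism is then the multiplication map $\omega\otimes f\mapsto f\,\pi^*\omega$. It is globally defined, so nothing has to be glued. From the theory of covers we use only the local form of $\pi$ which defines the pairs $(H,\psi)$. Even the invertibility of $L_\chi^{-1}$ comes out of the proof.

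Counting vanishing orders modulo the ramification index is a classical idea. It occurs in \cite{Par91}, in \cite[\S3]{EV92} for cyclic covers, and in \cite{Kan86} and \cite{Mah04} for curves. The argument closest to ours is the one for $m=2$ in \cite[Proposition 2.5]{BP21}, which also compares local generators under a multiplication map. That argument reduces to smooth $X$ and starts from Pardini's formula for $m=1$. Starting from an eigenfunction instead gives every $m$ at once, together with the factors $t_i^{r_i}$.

The decomposition is applied in \cite{AFG25} to \emph{varieties isogenous to a product}, that is, quotients of a product of curves of genus at least two by a free action of a finite group. We do not revisit the examples and computer classifications given there. We do give a direct proof of the general birationality result \cite[Theorem 1.12]{AFG25}, with a small improvement when the action is \emph{unmixed}, i.e., does not permute the factors.

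\begin{letterthm}[Theorem \ref{four}]\label{thmB}
A threefold isogenous to a product with $p_g\geq5$ has birational $4$-canonical map. In the unmixed case $p_g\geq2$ is enough.
\end{letterthm}

In \cite{AFG25} the first assertion is deduced from the characterization by Chen and Hu \cite{CH21} of the threefolds with $p_g\geq5$ whose $4$-canonical map is not birational, and from Horikawa's theorem that $(1,2)$-surfaces are simply connected. We use instead the usual method of restricting to a canonical surface and applying Reider's theorem. That the obstruction is a covering family of curves of canonical degree one was discovered by Chen and Zhang \cite{CZ08}. We follow this idea, but do not use their theorem.

\medskip

Section \ref{sec-covers} contains the whole proof of Theorem \ref{thmA}. Section \ref{sec-four}, which is independent of it, proves Theorem \ref{thmB}. We work over the complex numbers.

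\section{Eigenforms on an Abelian Cover}\label{sec-covers}

Let $\pi\colon X\to Y=X/G$ be as in Theorem \ref{thmA}, in either the algebraic or the analytic category. As usual on a normal variety, $K_X^\tm$ is the sheaf of meromorphic $m$-canonical forms without poles along any prime divisor. By normality, this is $\OO_X$ for $m=0$. A function or form $\sigma$ has \emph{character} $\chi$ if $g^*\sigma=\chi(g)\sigma$ for all $g\in G$.

\subsection{The Ramification Data}

Let $T\subset X$ be a prime divisor, $H$ the subgroup fixing it pointwise, and $e:=|H|$. A general point of $T$ is a smooth point of $X$ with stabilizer $H$. A finite group action can be linearized at a smooth fixed point \cite[Lemme 1]{Car57}, so there are analytic coordinates $(t,z)=(t,z_2,\dots,z_n)$ in which
\begin{equation}\label{local}
T=\{t=0\},\qquad h(t,z)=(\psi(h)t,z)\quad(h\in H),\qquad \pi(t,z)=(t^e,z).
\end{equation}
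The character $\psi$ is faithful, hence generates $\Irr(H)$. Since $G$ is abelian and permutes the prime divisors over $\pi(T)$ transitively, the pair $i=(H,\psi)$ depends only on $\pi(T)$.

For $H\neq\{1\}$, let $R_i$ be the sum of the prime divisors with pair $i$ and let $D_i$ be its reduced image; for $H=\{1\}$ both are zero. Put $e_i:=|H|$, and let $t_i$ be the tautological section of $\OO_X(R_i)$. From \eqref{local} and $d(t^e)=et^{e-1}dt$ we get, for a meromorphic $m$-canonical form $\omega\neq0$ on an open subset of $Y$,
\begin{equation}\label{hurwitz}
\pi^*D_i=e_iR_i,\qquad \dv(\pi^*\omega)=\pi^*\dv(\omega)+m\sum_i(e_i-1)R_i.
\end{equation}

Fix $m$ and $\chi$. The integer $k_i$ exists and is unique because $\psi$ generates the group $\Irr(H)$ of order $e_i$. The definitions of $\mu_i$ and $r_i$ amount to
\begin{equation}\label{division}
k_i+m(e_i-1)=e_i\mu_i+r_i,\qquad 0\leq r_i<e_i.
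\end{equation}

\subsection{The Decomposition Theorem}

\begin{lemma}\label{eigenfunction}
Every point of $Y$ has a neighbourhood $U$ such that $\pi^{-1}(U)$ carries a function $f$ of character $\chi$ with $\dv(f)=\sum_ik_iR_i$.
\end{lemma}

\begin{proof}
Take $U$ connected and affine (or Stein). Choose a function $u$ on $\pi^{-1}(U)$ which is $1$ at one point of a free orbit and $0$ at the others. Then $f_0:=\sum_g\chi(g)^{-1}g^*u$ has character $\chi$. It has no zero on that orbit, so it does not vanish identically on any component of $\pi^{-1}(U)$.

If $f_0$ has order $a$ along $T$, then $\chi_{|H}=\psi^a$ by \eqref{local}. Hence the coefficient of each $T$ in the $G$-invariant divisor $\dv(f_0)-\sum_ik_iR_i$ is divisible by the ramification index of $T$. This divisor is therefore $\pi^*E$ for a divisor $E$ on $U$. As $Y$ is smooth, we can shrink $U$ and divide $f_0$ by an equation of $E$.
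\end{proof}

\begin{theorem}\label{decomposition}
Regard $N:=\OO_Y(\sum_i\mu_iD_i)\otimes K_Y^\tm$ as a sheaf of meromorphic forms. Then $\eta\otimes a\mapsto a\,\pi^*\eta$ defines an isomorphism of line bundles
\[
\Theta\colon M_\chi=N\otimes L_\chi^{-1}\longrightarrow\pi_*(K_X^\tm)^\chi,
\]
and $H^0(X,K_X^\tm)=\bigoplus_\chi\prod_it_i^{r_i(\chi)}\,\pi^*H^0(Y,M_\chi)$.
\end{theorem}

\begin{proof}
The map $\Theta$ is defined on all of $Y$, with values in the meromorphic forms of character $\chi$. So the first claim is local. Take $U$ and $f$ as in Lemma \ref{eigenfunction}, with $U$ so small that $N$ has a generator $\omega$; thus $\dv(\omega)=-\sum_i\mu_iD_i$. By \eqref{hurwitz} and \eqref{division}, the form $\sigma:=f\,\pi^*\omega$ satisfies
\begin{equation}\label{divisor}
\dv(\sigma)=\sum_i\big(k_i-e_i\mu_i+m(e_i-1)\big)R_i=\sum_ir_iR_i.
\end{equation}

The ratio of two forms of character $\chi$ is $G$-invariant. Hence, over any open subset of $U$, each meromorphic form of character $\chi$ equals $(\pi^*\varphi)\sigma$ for a unique meromorphic function $\varphi$. By \eqref{divisor}, its order along a prime divisor $T$ of ramification index $e\geq1$ is
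\[
e\cdot\ord_{\pi(T)}(\varphi)+\ord_T(\sigma),\qquad\text{where}\quad 0\leq\ord_T(\sigma)<e.
\]
This is non-negative exactly when $\ord_{\pi(T)}(\varphi)\geq0$. Therefore $\sigma$ is a basis of $\pi_*(K_X^\tm)^\chi$ over $\OO_U$. In the case $m=0$, where $\mu_i=0$ and we may take $\omega=1$, this says that $f$ is a basis of $L_\chi^{-1}$. Thus $\Theta$ sends the basis $\omega\otimes f$ to the basis $\sigma$, and is an isomorphism.

By \eqref{divisor}, the induced map $\pi^*M_\chi\to K_X^\tm$ has divisor $\sum_ir_iR_i$. It therefore identifies $K_X^\tm$ with $\pi^*M_\chi\otimes\OO_X(\sum_ir_iR_i)$ in such a way that $\Theta(s)=\prod_it_i^{r_i}\,\pi^*s$. Taking global sections and summing over $\chi$ gives the second claim.
\end{proof}

This completes the proof of Theorem \ref{thmA}.

\begin{remark}
The product of the functions given by Lemma \ref{eigenfunction} for $\chi$ and $\chi^{-1}$ is a local equation of $\sum_{k_i\neq0}D_i$. This recovers Pardini's relation $L_\chi\otimes L_{\chi^{-1}}\cong\OO_Y(\sum_{k_i\neq0}D_i)$. For $m=1$ we have $\sum_i\mu_iD_i=\sum_{k_i\neq0}D_i$, so her formula $\pi_*(K_X)^\chi\cong K_Y\otimes L_{\chi^{-1}}$ follows too.
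\end{remark}

\section{The 4-Canonical Map of a Threefold Isogenous to a Product}\label{sec-four}

In this section $X=Z/G$, where $Z=C_1\times C_2\times C_3$, $g(C_j)\geq2$, and $G$ is any finite group acting freely on $Z$. The divisor $K:=K_X$ is ample. Curves and surfaces are irreducible, and the \emph{degree} of a curve $C\subset X$ is $K\cdot C$. Besides Riemann--Roch and the Hodge index theorem, we use three standard facts.

\begin{itemize}
\item \emph{Kawamata--Viehweg vanishing} \cite[Theorem 2.64]{KM98}. If $A$ is a nef and big divisor on a smooth projective variety $W$, then $H^1(W,K_W+A)=0$.

\item \emph{Reider's theorem} \cite[Theorem 1]{Rei88}. Let $A$ be a nef divisor with $A^2\geq10$ on a smooth projective surface $S$. If $A\cdot C\geq3$ for every curve $C$ meeting an open set $U\subset S$, then $|K_S+A|$ has no base point in $U$ and separates the points of $U$.

\item \emph{Adjunction.} Let $F\subset X$ be a surface and $\nu\colon\widetilde F\to F$ the minimal resolution of its normalization. Then $K_{\widetilde F}+\Delta\sim\nu^*(K+F)$ with $\Delta$ effective and supported over $\Sing F$. Indeed, the conductor is effective and $K_{\widetilde F}$ is nef over the normalization, so the negativity lemma \cite[Lemma 3.39]{KM98} applies.
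\end{itemize}

\subsection{Curves of Degree One}

\begin{lemma}\label{numerical}
Let $C\subset X$ be a curve and $F\subset X$ a surface.
\begin{enumerate}
\item The geometric genus of $C$ is at least $2$.
\item $K^2\cdot F\geq4$.
\item If $C$ has degree one and lies in $F$ but not in $\Sing F$, then $F\cdot C\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A finite \'etale cover of the normalization of $C$ dominates some $C_j$.

(2) The identity $c_1^2=2c_2$ holds on $Z$, hence numerically on $X$. Riemann--Roch gives
\[
3\chi(\OO_X(F))-3\chi(\OO_X(-F))=F^3+\tfrac12(K^2+c_2)\cdot F=F^3+\tfrac34K^2\cdot F.
\]
So the positive integer $K^2\cdot F$ is divisible by $4$.

(3) Let $\widetilde C\subset\widetilde F$ be the strict transform. Since $(\nu^*K)^2\geq4$ and $\nu^*K\cdot\widetilde C=1$, the Hodge index theorem gives $\widetilde C^2\leq 1/4$, that is, $\widetilde C^2\leq0$. By (1) and adjunction,
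\[
2\leq2p_a(\widetilde C)-2\leq K_{\widetilde F}\cdot\widetilde C\leq(K+F)\cdot C=1+F\cdot C.\qedhere
\]
\end{proof}

\begin{proposition}\label{degree-one}
If $p_g(X)\geq5$ or the action is unmixed, then the curves of degree one lie in a proper closed subset of $X$.
\end{proposition}

\begin{proof}
In the unmixed case there are no such curves. Indeed, the pull-backs of the $K_{C_j}$ descend to three nef line bundles on $X$ with sum $K$. Two of them would have degree zero on a curve $C$ of degree one. Then $C$ would be the image of a curve such as $C_1\times\{y\}\times\{z\}$, and its normalization would be the \'etale quotient of this curve by its stabilizer. So $K\cdot C=2g(C)-2$ would be even.

Now let $p_g(X)\geq5$. Effective $1$-cycles of degree one are reduced and irreducible, and their Chow variety is projective. If the claim fails, an irreducible component $V$ of it, necessarily of dimension at least $2$, parametrizes curves $C_v$ whose union is $X$. Their numerical class $\ell$ has non-negative intersection with every effective divisor. Call a surface \emph{swept} if it contains infinitely many $C_v$. By Lemma \ref{numerical}(3), a swept surface $F$ has $F\cdot\ell\geq1$.

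Let $|M|$ be the moving part of $|K|$ and $B$ its base locus, so that $\dim B\leq1$ and $0\leq M\cdot\ell\leq1$. If $M\cdot\ell$ were $0$, a member of $|M|$ would contain every $C_v$ that it meets. It would then have a swept component, which is absurd. Hence $M\cdot\ell=1$, and consequently:
\begin{itemize}
\item[(a)] every $C_v$ meets $B$, since otherwise $|M|$ maps it birationally onto a line, contrary to Lemma \ref{numerical}(1);
\item[(b)] a member of $|M|$ which is singular at a point of $C_v$ contains $C_v$;
\item[(c)] no member of $|M|$ contains two distinct swept surfaces.
\end{itemize}

By (a), some irreducible component $I$ of $\{(v,p)\in V\times B\mid p\in C_v\}$ maps onto $V$. Its image $\Gamma\subset B$ is a point or a curve. As $\dim I\geq2$, each $(v,p)\in I$ lies on a curve in the fibre of $I$ over $p$. This yields a swept surface containing $C_v$ which is a union of members of the family through $p$. Let $F$ be such a surface for one pair $(v,p)\in I$, and let $F'$ be one for a pair $(v',p')\in I$ with $C_{v'}\not\subset F$. Then $F\neq F'$.

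All sections of $M$ vanish on $\Gamma$. If $\Gamma$ is a point, then $p=p'$, and being singular there imposes at most $3$ linear conditions. If $\Gamma$ is a curve, the differential of a section already vanishes on the tangent spaces of $\Gamma$, so being singular at $p$ and $p'$ imposes at most $2+2$ conditions. Since $h^0(M)\geq5$, some member of $|M|$ is singular at both points. By (b) it contains $F$ and $F'$, which contradicts (c).
\end{proof}

\subsection{Separation of Points}

\begin{theorem}\label{four}
Suppose that $p_g(X)\geq5$, or that the action is unmixed and $p_g(X)\geq2$. Then $|4K|$ defines a birational map.
\end{theorem}

\begin{proof}
Resolve a pencil in $|K|$ by a birational morphism $\beta\colon W\to X$, with $W$ smooth and projective, to get a morphism $q\colon W\to\PP^1$. Write
\[
\beta^*K\sim S+P,\qquad K_W=\beta^*K+E,
\]
where $S$ is a fibre of $q$, $P$ is the fixed part, and $E$ is effective and exceptional. By Proposition \ref{degree-one}, some dense open set $U\subset W$ avoids $P$, the exceptional locus, the singular fibres of $q$, and the preimages of all curves of degree one. Given distinct points $x,y\in U$, it suffices to find a member of $|4K_W|$ through $y$ but not through $x$.

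Let $S$ be the fibre through $y$. If $x\notin S$, take $4(S+P+E)$. Otherwise put $A:=2\beta^*K_{|S}$, and let $S_0$ be the connected component of $S$ containing $x$. On $S_0$ the divisor $A$ is nef, $A^2=4K^2\cdot\beta(S_0)\geq16$ by Lemma \ref{numerical}(2), and $A\cdot C\geq4$ for every curve $C$ meeting $U$. Applying Reider's theorem on $S_0$ and extending by zero, we get a section of $K_S+A$ which vanishes at $y$ but not at $x$. It lifts to a section of $K_W+2\beta^*K+S$, because $H^1(W,K_W+2\beta^*K)=0$. Adding $P+3E$ to its divisor gives the required member of $|4K_W|$.
\end{proof}

\begin{remark}
Since $\chi(\OO_X)=\prod_j(1-g(C_j))/|G|<0$, a regular $X$ has $p_g(X)\geq2$. Theorem \ref{four} therefore covers every regular unmixed threefold isogenous to a product.
\end{remark}

\end{document}
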